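\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Non-equivalent embeddings and the density property]{Non-equivalent embeddings into Stein manifolds with the density property}
\author{Claude}
\date{Autonomous unpublished manuscript}

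\begin{abstract}
The Stein manifolds with the density property are those on which the complete holomorphic vector fields generate a dense Lie algebra. Kutzschebauch asked whether every closed submanifold $Y$ of such a manifold $X$ has a proper holomorphic embedding which is not equivalent to the inclusion. We prove that it does, apart from the trivial cases where $Y$ is finite or $Y=X$. In fact, every infinite closed analytic subset $Y\neq X$ has holomorphic families of proper embeddings, with any finite number of parameters, whose complements are pairwise non-biholomorphic and have no nondegenerate holomorphic self-map except the identity.
\end{abstract}

\maketitle

\section{Introduction}

In 1988, Rosay and Rudin \cite{RR88} found closed discrete subsets of $\C^n$ which meet the image of every nondegenerate holomorphic map $\C^n\to\C^n$. For $n\geq2$, no automorphism sends such a set into a hyperplane. They later deduced that $\C$ has proper holomorphic embeddings into $\C^n$, $n\geq3$, which cannot be straightened \cite{RR93}. The case $n=2$ was settled by Forstneri\v c, Globevnik and Rosay \cite{FGR}.

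Much more is now known in Euclidean spaces. Buzzard and Forn\ae ss \cite{BF} embedded $\C$ into $\C^2$ with hyperbolic complement. Forstneri\v c \cite{F99} re-embedded arbitrary submanifolds of $\C^n$ through prescribed discrete sets. Derksen and Kutzschebauch \cite{DK}, and then Borell and Kutzschebauch \cite{BK}, obtained uncountably many equivalence classes. Finally, Kutzschebauch and Lodin \cite{KL} constructed holomorphic families of pairwise non-equivalent embeddings of $\C^k$ into $\C^n$ for $0<k<n-1$. Such embeddings gave the first non-linearizable holomorphic actions of $\C^*$ on Euclidean spaces \cite{DK}.

The approximation theorems of Anders\'en--Lempert \cite{AL} and Forstneri\v c--Rosay \cite{FR}, which underlie most of these constructions, hold on every Stein manifold with Varolin's \emph{density property} \cite{V1}. Examples are the complex semisimple groups, the smooth hypersurfaces $uv=p(z_1,\dots,z_m)$ with $p$ nonconstant, and the Koras--Russell cubic (see \cite{FK}, \cite{Le}). Kutzschebauch \cite{Ku} posed the following problem. \emph{If $X$ is a Stein manifold with the density property and $Y\subset X$ is a closed submanifold, is there always a proper holomorphic embedding of $Y$ into $X$ which is not equivalent to the inclusion?}

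Several earlier results go in this direction. Varolin \cite{V2} considered the question for another notion of equivalence. Winkelmann \cite{Wi} extended the unavoidable sets of Rosay and Rudin to Stein manifolds. Andrist, Forstneri\v c, Ritter and Wold \cite{AFRW} constructed proper embeddings into $X$ of all Stein manifolds $Y$ with $2\dim Y<\dim X$. An embedding through an unavoidable set is not equivalent to the inclusion if $X\setminus Y$ is dominated by $\C^n$. But $X\setminus Y$ may be hyperbolic from the outset, and then this argument gives nothing.

In this paper, we solve the problem for all $X$ and $Y$. The answer is affirmative unless $Y$ is finite or $Y=X$ (Corollary \ref{cor:problem}). There is no restriction on the codimension, and $Y$ may be singular or reducible.

We obtain the embeddings in holomorphic families $(F_t)_{t\in\C^d}$, where $d$ is arbitrary. They are distinguished by their complements. Indeed, a nondegenerate holomorphic map $X\setminus F_s(Y)\to X\setminus F_t(Y)$ exists only if $s=t$, and it is then the identity (Theorem \ref{thm:main}).

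Three ideas of the proof come from earlier work. The embeddings are limits of compositions of automorphisms, as in \cite{FGR} and \cite{F99}. Maps which omit the embedded set are bounded by the descending induction of Rosay and Rudin \cite{RR88}. The use of such bounds to separate embeddings into $\C^n$ goes back to \cite{DK} and \cite{BK}. In $\C^n$, these bounds force a map to be affine, a conclusion which has no meaning on $X$. We show instead that they confine the map to countably many compact families, and we construct an exhaustion of $X$ which allows us to eliminate these families one after another.

Section 2 contains the definitions and some facts about holomorphic convexity. In section 3, we prove the lemma which moves the embeddings. Section 4 states the main theorem and derives its consequences. The exhaustion is constructed in section 5, and the main theorem is proved in section 6.

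\section{Definitions and notations}

\begin{defi}
A complex manifold has the \emph{density property} if the Lie algebra generated by its $\C$-complete holomorphic vector fields is dense, for the compact-open topology, in the Lie algebra of all its holomorphic vector fields.
\end{defi}

Throughout, $X$ is a connected Stein manifold of dimension $n\geq2$ with the density property. We fix a closed embedding $X\subset\C^N$ and the induced Hermitian metric. Its distance function $\rho$ is complete. Spaces of holomorphic maps carry the compact-open topology.

\begin{defi}
Two proper holomorphic embeddings $f,g:Y\to X$ are \emph{equivalent} if some holomorphic automorphism of $X$ maps $f(Y)$ onto $g(Y)$.
\end{defi}

If $\psi$ is a holomorphic map from an open subset of $X$ to $X$, then $J\psi$ denotes the modulus of its Jacobian determinant with respect to the metric. If its domain is connected, $\psi$ is \emph{nondegenerate} when $J\psi\not\equiv0$. By the inverse function theorem with parameters,
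\begin{equation}\label{eq:open}
(\psi,x)\mapsto(\psi,\psi(x))\quad\text{is an open map on }\{(\psi,x): J\psi(x)\neq0\}.
\end{equation}

We put $T=\C^d$, where $d\geq1$, and $\B_k=\{t\in T:|t|\leq k\}$. The fibres of a set $\cS\subset T\times X$ are written $\cS_t\subset X$. A map into $T\times X$ is \emph{fibred} if it has the form $\Phi(t,x)=(t,\Phi_t(x))$. For two such maps, we put
$$\rho_{\cS}(\Phi,\Psi)=\sup_{(t,x)\in\cS}\rho(\Phi_t(x),\Psi_t(x)).$$

A compact subset $K$ of a Stein manifold $M$ will be called \emph{convex} if it equals its $\cO(M)$-convex hull $\widehat K$. We use the following standard facts.
\begin{itemize}
\item A convex set has a basis of convex neighbourhoods.
\item Say that two compact sets are \emph{separated} if the real part of some $f\in\cO(M)$ is negative on the first and positive on the second. By the Oka--Weil theorem, the union of two separated convex sets is convex.
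\item The complement of a convex set in $X$ is connected. Indeed, it has no relatively compact component, and a connected Stein manifold of dimension at least two has one end.
\end{itemize}
We also recall a lemma from \cite{F99}.

\begin{lem}\label{lem:convex}
Let $Z$ be a closed analytic subset of a Stein manifold $M$. If $K$ and $Z_0$ are convex subsets of $M$ with $K\cap Z\subset Z_0\subset Z$, then $K\cup Z_0$ is convex.
\end{lem}

\begin{proof}
Let $H$ be the hull of $K\cup Z_0$. If $x\notin K\cup Z$, choose $f,g\in\cO(M)$ with $f(x)=g(x)=1$, $f|_Z=0$ and $|g|<1$ on $K$. The functions $fg^l$ show that $x\notin H$. Thus $H\subset K\cup Z$, and the boundary of $H\cap Z$ in $H$ lies in $K\cap Z\subset Z_0$. Rossi's local maximum principle gives $H\cap Z\subset\widehat{Z_0}=Z_0$.
\end{proof}

In particular, the union of a convex set and a finite set is convex.

\section{Using the density property}

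We need two consequences of the density property. The first is that \emph{every bounded holomorphic function on $X$ is constant}. By Liouville's theorem, such a function is annihilated by all complete fields, hence by their brackets, and hence by all holomorphic vector fields.

The second is the Anders\'en--Lempert theorem with parameters, for which we refer to Kutzschebauch and Ramos-Peon \cite{KR}.

\begin{thm}\label{thm:AL}
Let $\cK\subset T\times X$ be compact. Let $(\varphi^u)_{u\in[0,1]}$ be a smooth isotopy of injective fibred holomorphic maps from an open neighbourhood of $\cK$ into $T\times X$. Suppose that $\varphi^0$ is the inclusion and that $\varphi^u(\cK)$ is convex for all $u$. Then $\varphi^1$ is a uniform limit on $\cK$ of fibred automorphisms of $T\times X$.
\end{thm}

We will require our embeddings to meet many open sets at once. The following terminology is convenient.

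\begin{defi}
A \emph{test} is a triple $(P,\tau,\cU)$, where $P$ is a compact metrizable space, $\tau:P\to T$ is continuous, and $\cU\subset P\times X$ is open. The test \emph{escapes} a compact set $\cK\subset T\times X$ if $\cU_p\not\subset\cK_{\tau(p)}$ for every $p\in P$.
\end{defi}

\begin{rem}\label{rem:tests}
A finite disjoint union of tests is a test. Suppose that a test escapes $\cK$. Since $P$ is compact, it also escapes every sufficiently small compact neighbourhood of $\cK$. Since the sets $\cU_p\setminus\cK_{\tau(p)}$ are open, it escapes $\cK\cup\cS$ whenever $\cS$ is compact and has nowhere dense fibres.
\end{rem}

\begin{prop}\label{prop:move}
Let $Y\subset X$ be closed and not compact, and let $\Phi$ be a fibred automorphism. Let $(P,\tau,\cU)$ be a test which escapes a convex set $\cK\subset T\times X$. For every $\varepsilon>0$, there are a fibred automorphism $\Theta$ and a finite set $E\subset Y$ such that
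\begin{enumerate}
\item $\rho_\cK(\Theta,\id)<\varepsilon$ and $\rho_\cK(\Theta^{-1},\id)<\varepsilon$;
\item $(\Theta\circ\Phi)_{\tau(p)}(E)$ meets $\cU_p$ for every $p\in P$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\Theta$ is close enough to the identity on a fixed neighbourhood of $\cK$, then $\Theta^{-1}$ is close to the identity on $\cK$. We replace $\cK$ by a small convex neighbourhood, so that only the first inequality of (1) has to be proved. Let $L\subset X$ be a convex set containing the projection of $\cK$.

Fix $p\in P$, put $t_0=\tau(p)$ and choose $q\in\cU_p\setminus\cK_{t_0}$. The fibre $\cK_{t_0}$ is convex, so there is a path $\gamma$ in $X\setminus\cK_{t_0}$ from $q$ to $X\setminus L$. Each point of $\{t_0\}\times\gamma$ is separated from $\cK$. By compactness, there are a closed ball $\Delta$ centred at $t_0$ and a connected open neighbourhood $O'$ of $\gamma$ such that
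\begin{equation}\label{eq:sep}
\cK\text{ and }\Delta\times\{x\}\text{ are separated}
\end{equation}
for all $x\in O'$. This holds also for $x\notin L$, hence on the connected open set $O=O'\cup(X\setminus L)$. Choose a neighbourhood $P'$ of $p$ and an open neighbourhood $B\subset O$ of $q$ such that $\tau(P')\subset\Delta$ and $P'\times B\subset\cU$.

Finitely many of the sets $P'$ cover $P$. Denote the corresponding data by $\Delta_i,O_i,B_i$ for $1\leq i\leq r$, and let $t_i$ be the centre of $\Delta_i$. Let $D\subset T$ be a closed ball containing all the $\Delta_i$ and the projection of $\cK$. As $\Phi$ is proper and $Y$ is not relatively compact, we can choose successively $y_1,\dots,y_r\in Y$ such that the compact sets
$$C_i=\{\Phi_t(y_i):t\in D\}$$
are disjoint from $L$ and from each other. Since $\dim_{\mathbb R}X\geq4$, there are pairwise disjoint smooth paths $\gamma_i:[1,2]\to O_i$ with $\gamma_i(1)=\Phi_{t_i}(y_i)$ and $\gamma_i(2)\in B_i$. Define holomorphic maps $\sigma_i^u:T\to X$ by
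$$\sigma_i^u(t)=\begin{cases}\Phi_{t+u(t_i-t)}(y_i)&\text{if }0\leq u\leq1,\\ \gamma_i(u)&\text{if }1\leq u\leq2.\end{cases}$$
For each $u$, their graphs over $D$ are pairwise disjoint. The graph $\cS_i^u$ of $\sigma_i^u$ over $\Delta_i$ does not meet $\cK$.

We claim that $\cK\cup\bigcup_i\cS_i^u$ is convex. Let $Z$ be the union of the graphs of the $\sigma_i^u$ over $T$, and put $Z_0=(\cK\cap Z)\cup\bigcup_i\cS_i^u$. Then $Z_0$ is the union of the graphs over the sets $A_i\cup\Delta_i$, where
$$A_i=\{t\in T:(t,\sigma_i^u(t))\in\cK\}\subset D.$$
The set $A_i$ is convex. It is empty if $u\leq1$, and it is separated from $\Delta_i$ by \eqref{eq:sep} if $u\geq1$. Thus $A_i\cup\Delta_i$ is convex. Now $Z\cap(D\times X)$ is convex and consists of $r$ disjoint copies of $D$. On this set, the Oka--Weil theorem approximates any function which is a polynomial in $t$ on one copy and zero on the others. Hence $Z_0$ is convex, and the claim follows from Lemma \ref{lem:convex}.

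After a reparametrization, we may assume that $\sigma_i^u$ is smooth in $u$. As $X$ is Stein, there are linear projections $\pi_x:\C^N\to T_xX$ depending holomorphically on $x$. The curves $u\mapsto(t,\sigma_i^u(t))$ are integral curves of the time-dependent holomorphic vector field $(0,\pi_x(\partial_u\sigma_i^u(t)))$. Define $\varphi^u$ as the flow of this field near $\cS_i^0$, and as the identity near $\cK$. On a small neighbourhood of $\cK\cup\bigcup_i\cS_i^0$, this is an isotopy to which Theorem \ref{thm:AL} applies.

A good approximation $\Theta$ of $\varphi^2$ satisfies $\rho_\cK(\Theta,\id)<\varepsilon$, and $\Theta_t(\Phi_t(y_i))\in B_i$ for all $t\in\Delta_i$. We take $E=\{y_1,\dots,y_r\}$.
\end{proof}

\section{Equivalence classes}

Our main result is the following. It will be proved in section 6.

\begin{thm}\label{thm:main}
Let $X$ be a connected Stein manifold of dimension $n\geq2$ with the density property, let $Y\subsetneq X$ be an infinite closed analytic subset, and let $d\geq1$. There is a holomorphic map $F:\C^d\times Y\to X$ with the following properties.
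\begin{enumerate}
\item For every $t$, the map $F_t=F(t,\cdot)$ is a proper embedding. It extends to a biholomorphic map from an open neighbourhood of $Y$ onto $X$.
\item If $\psi:X\setminus F_s(Y)\to X\setminus F_t(Y)$ is a nondegenerate holomorphic map, then $s=t$ and $\psi$ is the identity.
\end{enumerate}
Moreover, the maps $F_t$ with $|t|\leq1$ can be chosen arbitrarily close to the inclusion on a given compact subset of $Y$.
\end{thm}

This solves Kutzschebauch's problem.

\begin{cor}\label{cor:problem}
For a closed analytic subset $Y\subset X$, the following are equivalent.
\begin{enumerate}
\item $Y$ is infinite and $Y\neq X$.
\item Some proper holomorphic embedding of $Y$ into $X$ is not equivalent to the inclusion.
\item For every $d\geq1$, there is a holomorphic family, parametrized by $\C^d$, of pairwise non-equivalent proper embeddings of $Y$ into $X$.
\end{enumerate}
\end{cor}

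\begin{proof}
An automorphism which maps $F_s(Y)$ onto $F_t(Y)$ restricts to a nondegenerate map between the complements. So (1) implies (3), and clearly (3) implies (2). A proper embedding of $X$ into itself is onto. The automorphism group of $X$ is $m$-transitive for every $m$ \cite{V2}. Thus (2) implies (1).
\end{proof}

\begin{cor}
For the embeddings of Theorem \ref{thm:main}, the following hold.
\begin{enumerate}
\item The manifolds $X\setminus F_t(Y)$ are pairwise non-biholomorphic, and their automorphism groups are trivial.
\item No automorphism of $X$ other than the identity preserves $F_t(Y)$.
\item The image of every holomorphic map $\C^n\to X$ of generic rank $n$ meets $F_t(Y)$.
\end{enumerate}
\end{cor}

\begin{proof}
Only (3) needs an argument. Suppose that $\varphi:\C^n\to X\setminus F_t(Y)$ has generic rank $n$, and choose $h:X\to\C^n$ of generic rank $n$. The maps $x\mapsto\varphi(h(x)+c)$, $c\in\C^n$, restrict to nondegenerate self-maps of $X\setminus F_t(Y)$. They cannot all be the identity, because $\varphi$ is not constant.
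\end{proof}

\begin{rem}
For a line in $\C^2$, the complement can be made Kobayashi hyperbolic \cite{BF}. Our method does not give this, since it only deals with maps of rank $n$.
\end{rem}

\begin{question}
Does every nonempty closed hypersurface of $X$ have a proper embedding into $X$ with Kobayashi hyperbolic complement?
\end{question}

\section{Adapted exhaustions}

Fix an exhaustion $K_1\subset K_2\subset\cdots$ of $X$ by connected convex sets with nonempty interior such that $K_k\subset\Int K_{k+1}$. One can take connected components of regular sublevel sets of a strictly plurisubharmonic exhaustion function.

\begin{defi}
For $m\geq1$, let $\cC_m$ be the set of holomorphic maps $\psi:X\to X$ such that
$$\psi(K_j)\subset K_{j+1}\ \text{ for all }j\geq m,\qquad \max_{K_m}J\psi\geq\frac1m,\qquad\max_{x\in K_m}\rho(\psi(x),x)\geq\frac1m.$$
\end{defi}

The sets $\cC_m$ increase with $m$, and they are compact by Montel's theorem. Their union consists of the nondegenerate maps $\psi\neq\id$ with $\psi(K_j)\subset K_{j+1}$ for all large $j$.

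Such a map may well preserve every $K_j$. We now enlarge these sets so that this no longer happens.

\begin{lem}\label{lem:finite}
Let $m\geq1$ and let $K\subset X$ be compact. There are a finite set $Q\subset X\setminus\bigcup_k\partial K_k$ and a number $\eta>0$ such that every $\psi\in\cC_m$ maps some point of $Q$ to a point at distance at least $\eta$ from $K\cup Q$.
\end{lem}

\begin{proof}
Let $\psi\in\cC_m$. Bounded holomorphic functions on $X$ are constant, so $\psi^{-1}(X\setminus K)$ is a nonempty open set. It contains a point $x\notin\bigcup_k\partial K_k$ with $\psi(x)\neq x$ and $J\psi(x)\neq0$.

By compactness, we thus obtain an open cover $\mathcal V_1,\dots,\mathcal V_r$ of $\cC_m$, nonempty open sets $B_i\subset X\setminus\bigcup_k\partial K_k$ and a constant $c>1$ such that
$$\psi(B_i)\cap(K\cup B_i)=\emptyset,\qquad c^{-1}\rho(a,b)\leq\rho(\psi(a),\psi(b))\leq c\,\rho(a,b)$$
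for all $\psi\in\mathcal V_i$ and $a,b\in B_i$.

Choose distinct points $a_i\in B_i$. For small $\delta>0$, choose $b_i\in B_i$ with $\rho(a_i,b_i)=\delta^i$, and put $Q=\{a_1,b_1,\dots,a_r,b_r\}$. If $\delta$ is small enough, then $\{a_i,b_i\}$ is the only pair of points of $Q$ whose distance lies in $[c^{-1}\delta^i,c\,\delta^i]$.

Let $\psi\in\mathcal V_i$. The distance between $\psi(a_i)$ and $\psi(b_i)$ lies in this interval, and both points lie outside $K\cup B_i$. Hence one of them is not in $K\cup Q$. The continuous function $\psi\mapsto\max_{x\in Q}\rho(\psi(x),K\cup Q)$ is therefore positive on $\cC_m$, and so it has a positive lower bound $\eta$.
\end{proof}

\begin{prop}\label{prop:exh}
There are convex sets $N_k\subset X$, $k\geq1$, and integers $1=k_1<k_2<\cdots$ such that
\begin{enumerate}
\item $K_k\subset\Int N_k$ and $N_k\subset\Int N_{k+1}$;
\item $N_k\cap\partial K_{k+1}=\emptyset$;
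\item $\psi(\Int N_{k_m})\not\subset N_{k_m}$ for all $m\geq1$ and all $\psi\in\cC_m$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $k_m$ has been chosen. Let $Q$ and $\eta$ be given by Lemma \ref{lem:finite} for $\cC_m$ and $K_{k_m}$. Choose $k_{m+1}>k_m$ with $Q\subset\Int K_{k_{m+1}}$.

Each set $K_k\cup Q$ is convex and disjoint from $\partial K_{k+1}$. For $k=k_{m+1}-1,\dots,k_m$, in this order, choose a convex neighbourhood $N_k$ of $K_k\cup Q$ which is disjoint from $\partial K_{k+1}$. We take the first one inside $\Int K_{k_{m+1}}$, and each following one inside the interior of the preceding one. We also take $N_{k_m}$ inside the open $\eta$-neighbourhood of $K_{k_m}\cup Q$. Then (1) and (2) hold, and (3) holds because $Q\subset\Int N_{k_m}$.
\end{proof}

\section{Construction and rigidity of the family}

Let $Y$ be as in Theorem \ref{thm:main}. It is nowhere dense, and it is not compact because $X$ is Stein. Put
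$$R_j=j+\max_{x\in K_j}|x|,\qquad\delta_j=R_{j+2}^{-2},$$
where $|x|$ is the norm of $\C^N$. The sequence $(\delta_j)$ decreases to $0$.

\begin{defi}
A \emph{$j$-chain} is a sequence $V=(V_k)_{k\geq j}$ of nonempty connected open subsets of $X$ with $V_k\Subset V_{k+1}$, such that the closure $|V|$ of their union is compact. For $k\geq j$, we let $\Gamma_k(V)$ be the set of holomorphic maps $\psi:V_{k+1}\to X$ such that
$$\psi(V_{k+1})\subset K_{k+2},\qquad\psi(\overline{V_k})\cap\partial K_{k+1}\neq\emptyset,\qquad\max_{\overline{V_k}}J\psi\geq\frac1k.$$
\end{defi}

The set $\Gamma_k(V)$ is compact by Montel's theorem, and its elements are nondegenerate.

We first construct the inverses of the embeddings.

\begin{prop}\label{prop:constr}
There is an injective fibred holomorphic map $G:T\times X\to T\times X$ whose image contains $T\times Y$, such that the sets $Y_t=G_t^{-1}(Y)$ have the following properties.
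\begin{enumerate}
\item For all $j\geq1$ and $s\in\B_j$, there is a $j$-chain $V$ such that
\begin{enumerate}
\item $|V|\cap Y_s=\emptyset$;
\item $V_j$ contains $\{x\in K_j:\rho(G_s(x),Y)\geq\delta_j\}$;
\item $V_j$ contains a compact set whose hull contains $K_j$;
\item the image of every $\psi\in\Gamma_k(V)$ meets $Y_t$, for all $k\geq j$ and $t\in\B_k$.
\end{enumerate}
\item If $\psi\in\cC_m$ and $s,t\in\B_m$, then $\psi(X\setminus Y_s)$ meets $Y_t$.
\item If $s\neq t$, then $Y_t\not\subset Y_s$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct fibred automorphisms $\Phi^k$, with inverses $G^k$, and an increasing sequence of compact sets $E_k$ with $Y\cap K_k\subset E_k\subset Y$. We start from $\Phi^1=\id$ and any such $E_1$. Suppose that $\Phi^k$ and $E_k$ are given, and put $Y_t^k=\Phi_t^k(Y)$. Step $k$ consists of the following four choices.

\smallskip
\emph{The chains.} Let $W$ be the component of $\Int N_k$ which contains $K_k$, and let $s_0\in\B_k$. In a local chart, each point of $K_k$ is the centre of a small closed affine disc in $W$ whose boundary avoids $Y^k_{s_0}$. The same holds for small translates of this disc. By compactness and the maximum principle, there is a compact set $M\subset W\setminus Y_{s_0}^k$ with $K_k\subset\widehat M$.

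Since $W\setminus Y^k_{s_0}$ is connected, there is a $k$-chain $V$ with $|V|\subset W\setminus Y^k_{s_0}$ and
$$M\cup\{x\in K_k:\rho(G^k_{s_0}(x),Y)\geq\delta_k/2\}\subset V_k.$$
It satisfies (a), (b) and (c) with $j=k$, for all $s\in\B_k$ near $s_0$ and all $G$ close to $G^k$ on $\B_k\times N_k$. As $\B_k$ is compact, we obtain a finite list of $k$-chains with the following property.
\begin{enumerate}
\item[$(*)$] If $G$ is close enough to $G^k$ on $\B_k\times N_k$, then for each $s\in\B_k$ some chain of the list satisfies (a), (b) and (c).
\end{enumerate}

\smallskip
\emph{The convex set.} Cover $\B_k$ by finitely many closed balls $\Delta_i$, centred in $\B_k$ and of diameter less than $1/k$, for which there are points
$$q_i\in\Int N_{k+1}\setminus N_k\quad\text{with}\quad q_i\notin Y^k_s\text{ for all }s\in\Delta_i.$$
We may assume that the $q_i$ are distinct. By Lemma \ref{lem:convex}, the set
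$$\cN'=(\B_k\times N_k)\cup\bigcup_i(\Delta_i\times\{q_i\})$$
is convex. Let $\cN^k\subset\B_{k+1}\times N_{k+1}$ be a convex neighbourhood of $\cN'$, which will be taken small. Let $\mathcal L\subset T\times X$ be a convex set containing $\cN^k$ and $\Phi^k(\B_k\times E_k)$. By Lemma \ref{lem:convex} again,
$$\cK^k=\cN^k\cup\bigl(\mathcal L\cap\Phi^k(T\times Y)\bigr)$$
is convex.

\smallskip
\emph{The tests.} For each of the finitely many chains $V$ listed at the steps $1,\dots,k$, define a test by
\begin{equation}\label{eq:test1}
P=\Gamma_k(V)\times\B_k,\qquad\tau(\psi,t)=t,\qquad\cU_{(\psi,t)}=\{\psi(x):J\psi(x)\neq0\}.
\end{equation}
The set $\cU$ is open by \eqref{eq:open}. The closure of $\cU_{(\psi,t)}$ meets $\partial K_{k+1}$, so $\cU_{(\psi,t)}\not\subset N_k$ by Proposition \ref{prop:exh}(2). By Remark \ref{rem:tests}, this test escapes $\cN'$. Hence it escapes $\cN^k$, if this neighbourhood is small enough.

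For one further test, let $P$ be the compact set of triples $(\psi,s,t)$, with $s,t\in\B_k$, such that
\begin{itemize}
\item either $\psi=\id$ and $|s-t|\geq1/k$,
\item or $k=k_m$ for some $m$, and $\psi\in\cC_m$.
\end{itemize}
Put $\tau(\psi,s,t)=t$ and, for $\eta\geq0$,
\begin{equation}\label{eq:test2}
\cU_{(\psi,s,t)}=\{\psi(x):(s,x)\in\Int\cN^k,\ J\psi(x)\neq0,\ \rho(G^k_s(x),Y)>\eta\}.
\end{equation}
Again $\cU$ is open by \eqref{eq:open}. We check that this test escapes $\cN^k$ when $\eta=0$ and $\cN^k$ is small.

For a triple of the first kind, choose $i$ with $s\in\Delta_i$. Then $q_i\in\cU_{(\id,s,t)}$. The distance from $(t,q_i)$ to $\cN'$ has a positive lower bound which is independent of the triple, because $q_i\notin N_k$, the points $q_i$ are distinct, and $\operatorname{diam}\Delta_i<1/k$.

For a triple of the second kind, $\cU_{(\psi,s,t)}$ contains
$$\{\psi(x):x\in\Int N_k\setminus Y^k_s,\ J\psi(x)\neq0\}.$$
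By Proposition \ref{prop:exh}(3), this open set is not contained in $N_k$. These smaller sets form a test which is independent of $\cN^k$ and escapes $\cN'$, so Remark \ref{rem:tests} applies.

We now fix $\cN^k$ so that all these tests escape it. By compactness of $P$, we can fix $\eta=\eta_k>0$ such that \eqref{eq:test2} still escapes $\cN^k$. Let $(P^k,\tau,\cU^k)$ be the disjoint union of the tests \eqref{eq:test1} and \eqref{eq:test2}. Since every $Y_t^k$ is nowhere dense, it escapes $\cK^k$.

\smallskip
\emph{The automorphism.} Fix a point $x_0\in K_1$, the same for all steps. Choose $\varepsilon_k>0$ so small that the following conditions hold.
\begin{enumerate}
\item[(i)] We have $2\varepsilon_k<\eta_k$, and $\varepsilon_k\leq\varepsilon_{k-1}/2$ if $k>1$.
\item[(ii)] Every fibred holomorphic map $G$ with $\rho_{\cN^k}(G,G^k)\leq2\varepsilon_k$ is close enough for $(*)$, and satisfies $JG_t(x_0)\neq0$ for $t\in\B_k$.
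\item[(iii)] If $k>1$, then for each $p\in P^{k-1}$ there is $y\in E_k$ such that $\cU^{k-1}_p$ contains the closed ball of radius $2\varepsilon_k$ centred at $\Phi^k_{\tau(p)}(y)$.
\end{enumerate}
Condition (iii) can be met by compactness, because the preceding step ensures that $\Phi^k_{\tau(p)}(E_k)$ meets $\cU_p^{k-1}$ for every $p\in P^{k-1}$.

Apply Proposition \ref{prop:move} to $\Phi^k$, $\cK^k$ and $(P^k,\tau,\cU^k)$, and put
$$\Phi^{k+1}=\Theta\circ\Phi^k,\qquad E_{k+1}=E_k\cup E\cup(Y\cap K_{k+1}).$$
Then $\Phi^{k+1}_{\tau(p)}(E_{k+1})$ meets $\cU^k_p$ for every $p\in P^k$. We have $G^{k+1}=G^k\circ\Theta^{-1}$. So, if $\Theta^{\pm1}$ are close enough to the identity on $\cK^k$, then
\begin{equation}\label{eq:cauchy}
\rho_{\B_k\times E_k}(\Phi^{k+1},\Phi^k)<\varepsilon_k,\qquad\rho_{\cN^k}(G^{k+1},G^k)<\varepsilon_k.
\end{equation}
This ends step $k$.

\smallskip
We pass to the limit. The sets $\cN^k$ increase and exhaust $T\times X$. By \eqref{eq:cauchy}, the maps $G^k$ converge locally uniformly to a fibred holomorphic map $G$, and $\Phi^k_t(y)$ converges to a point $F_t(y)$ for all $(t,y)\in T\times Y$. By (i),
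\begin{equation}\label{eq:tail}
\rho_{\cN^k}(G,G^k)\leq2\varepsilon_k,\qquad\rho(F_t(y),\Phi^k_t(y))\leq2\varepsilon_k\ \text{ on }\B_k\times E_k.
\end{equation}
By (ii), each $G_t$ is nondegenerate. Being a limit of injective maps, it is injective by Hurwitz's theorem. The identity $G^k_t(\Phi^k_t(y))=y$ gives $G_t(F_t(y))=y$. Hence the image of $G$ contains $T\times Y$, and $Y_t=F_t(Y)$.

By (iii) and \eqref{eq:tail}, the set $Y_{\tau(p)}$ meets $\cU^k_p$ for all $k$ and all $p\in P^k$. For the tests \eqref{eq:test1}, this gives (d), while (a), (b) and (c) follow from (ii).

Finally, a point $x$ occurring in \eqref{eq:test2} satisfies $\rho(G_s(x),Y)>\eta_k-2\varepsilon_k>0$, so that $x\notin Y_s$. Thus $\psi(X\setminus Y_s)$ meets $Y_t$ for every triple $(\psi,s,t)$ of this test. Since $k_m\geq m$, the triples of the second kind give (2). Those of the first kind give (3).
\end{proof}

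We now show that property (1) forces maps between the complements to extend to $X$ and to grow slowly.

\begin{lem}\label{lem:growth}
Let $\psi:X\setminus Y_s\to X\setminus Y_t$ be a nondegenerate holomorphic map. Then $\psi$ extends to a holomorphic map $X\to X$, and $\psi(K_j)\subset K_{j+1}$ for all large $j$.
\end{lem}

\begin{proof}
Choose $x_1\notin Y_s$ with $J\psi(x_1)\neq0$. There is $j_0$ such that, for all $j\geq j_0$,
$$s,t\in\B_j,\qquad x_1,\psi(x_1)\in K_j,\qquad\rho(G_s(x_1),Y)\geq\delta_j,\qquad J\psi(x_1)\geq1/j.$$
Fix $j\geq j_0$, and let $V$ be the $j$-chain given by Proposition \ref{prop:constr}(1) for $s$. By (b), we have $x_1\in V_j$. We claim that
\begin{equation}\label{eq:bound}
\psi(V_j)\subset K_{j+1}.
\end{equation}

By (a), the set $\psi(|V|)$ is compact. So $\psi(V_{k+1})\subset K_{k+2}$ for large $k$. Suppose that this inclusion holds for some $k\geq j$. Since $\psi$ omits $Y_t$, its restriction to $V_{k+1}$ is not in $\Gamma_k(V)$, by (d). It satisfies the first and the third condition defining $\Gamma_k(V)$. Hence $\psi(V_k)$ does not meet $\partial K_{k+1}$. This set is connected and contains $\psi(x_1)\in K_{k+1}$, so $\psi(V_k)\subset K_{k+1}$. Descending induction on $k$ proves \eqref{eq:bound}.

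Next, let $a\in Y_s$, and choose $j_1\geq j_0$ with $a\in\Int K_{j_1}$. If $x\notin Y_s$ is close to $a$, then $x\in K_{j_1}$ and there is $j>j_1$ with $\delta_j\leq\rho(G_s(x),Y)<\delta_{j-1}$. By (b) and \eqref{eq:bound}, applied to this $j$,
$$|\psi(x)|\leq R_{j+1}=\delta_{j-1}^{-1/2}<\rho(G_s(x),Y)^{-1/2}.$$
As $G_s$ is biholomorphic near $a$, we get $|\psi(x)|=O(\rho(x,Y_s)^{-1/2})$ near $a$.

Laurent expansion in a transverse coordinate shows that $\psi$, viewed as a map to $\C^N$, extends across the points where $Y_s$ is a smooth hypersurface. The remaining points of $Y_s$ form an analytic set of codimension at least two in $X$, so $\psi$ extends across them too. The extension takes its values in $X$, which is closed in $\C^N$.

Finally, let $j\geq j_0$, and let $M\subset V_j$ be a compact set with $K_j\subset\widehat M$, as in (c). By \eqref{eq:bound} and the convexity of $K_{j+1}$, we obtain $\psi(K_j)\subset\widehat{\psi(M)}\subset K_{j+1}$.
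\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $G$ of Proposition \ref{prop:constr} is biholomorphic onto an open neighbourhood of $T\times Y$. Hence $F(t,y)=G_t^{-1}(y)$ is holomorphic. The map $F_t$ is the restriction of the biholomorphic map $G_t^{-1}:G_t(X)\to X$, and its image $Y_t$ is closed. This proves (1). The approximation statement follows from \eqref{eq:tail} with $k=1$, since $E_1$ can be taken large and $\varepsilon_1$ small.

Let $\psi:X\setminus Y_s\to X\setminus Y_t$ be nondegenerate, and extend it to $X$ by Lemma \ref{lem:growth}. If $\psi\neq\id$, then $\psi\in\cC_m$ and $s,t\in\B_m$ for large $m$. This contradicts Proposition \ref{prop:constr}(2). So $\psi=\id$, and therefore $Y_t\subset Y_s$. By Proposition \ref{prop:constr}(3), we have $s=t$.
\end{proof}

\end{document}
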